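\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Spec}{\mathcal{S}}
\newcommand{\nat}{\mathbin{\natural}}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the Conley conjecture]{A short proof of the Conley conjecture for irrational symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
We give a short proof of the Conley conjecture for closed symplectic manifolds, rational or not, whose first Chern class vanishes on spheres. The proof compares two estimates for the spectral invariant $c$ of the fundamental class. Since a finite set of fixed points is displaceable, the invariant of the $k$th iterate is less than $k$ times the original one for large $k$. If there are no orbits of index $n+1$, a constant pair-of-pants curve gives the opposite inequality. Local Floer homology and symplectically degenerate maxima do not enter the argument.

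\tableofcontents

\section{Introduction}

\subsection{Main results}

The purpose of this paper is to give a new and simpler proof of Hein's theorem \cite{He} that the Conley conjecture holds whenever the first Chern class vanishes on $\pi_2(M)$. Conley posed the problem for tori in 1984. Salamon and Zehnder \cite{SZ} solved it for weakly non-degenerate maps of symplectically aspherical manifolds, and Franks and Handel \cite{FH} for surfaces of positive genus. Degenerate maps in higher dimensions were treated by Hingston \cite{Hi} on tori, by Ginzburg \cite{Gi} on aspherical manifolds, and by Ginzburg and G\"urel \cite{GG-gaps} on rational manifolds with $c_1(M)|_{\pi_2(M)}=0$. Hein removed the rationality assumption and obtained the following statement.

\begin{thm}[Conley Conjecture]\label{thm:main}
Suppose that the closed symplectic manifold $(M^{2n},\omega)$ satisfies $c_1(M)|_{\pi_2(M)}=0$. Every Hamiltonian diffeomorphism $\varphi$ of $M$ with isolated fixed points has simple periodic orbits of arbitrarily large period.
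\end{thm}

Here simple means that the period is minimal. Periodic orbits of a Hamiltonian $H$ are always taken to be contractible. The proof uses only that a Hamiltonian $H$ generating $\varphi$ has finitely many such one-periodic orbits, and the periodic points it finds lie on contractible periodic orbits of $H$.

The difficult case in \cite{Hi,Gi,GG-gaps,He} is that of a symplectically degenerate maximum. In \cite{He} it requires local Floer homology, a geometric description of these orbits \cite{Gi,GG-loc}, a direct sum decomposition of filtered Floer homology based on crossing-energy estimates, and the computation of the Floer homology of model Hamiltonians from \cite{Gi}. Mazzucchelli \cite{Ma} simplified this case for tori by means of generating functions. The later arguments in \cite{GG-rev,Ci} take it as known. Recently Bai, Shelukhin, Wilkins and Xu \cite{BSWX} treated it on all closed symplectic manifolds, using equivariant products and integral virtual counts.

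We use none of these tools, and we do not distinguish between types of fixed points. We need only the Floer complex of a non-degenerate Hamiltonian, its product, and the formal properties of spectral invariants. With these we prove the following result on the mean index $\Delta$.

\begin{thm}\label{thm:index}
Let $M$ be as in Theorem \ref{thm:main}. Assume that $H$ has finitely many one-periodic orbits and that none of them has mean index in $(0,2n]$. Then for every sufficiently large $k$ there is a $k$-periodic orbit of $H$ with mean index in $[1,2n+1]$.
\end{thm}

Theorem \ref{thm:main} follows by the index argument of \cite{SZ}. We write $H^{(k)}$ for the $k$th iteration of $H$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ generate $\varphi$. The loops $x(t)=\varphi_H^t(z)$ with $\varphi(z)=z$ form a compact set, so they lie in finitely many free homotopy classes. Only finitely many of these loops are contractible. Hence every sufficiently large prime $p$ has the following property:
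\begin{itemize}
\item[$(*)$] if $x$ is such a loop and its iterate $x^{p^j}$ is contractible for some $j\geq1$, then $x$ is contractible and $\Delta(x^{p^j})=p^j\Delta(x)\notin(0,2n+1]$.
\end{itemize}
Suppose that the initial points of all periodic orbits of $H$ have minimal period at most $N$, and fix a prime $p>N$ satisfying $(*)$. Then every $p^j$-periodic orbit starts at a fixed point of $\varphi$. By $(*)$, there are finitely many such orbits, and none has mean index in $(0,2n+1]$. This contradicts Theorem \ref{thm:index}, applied to $H^{(p)}$ with $k=p^{j-1}$ and $j$ large.
\end{proof}

Theorem \ref{thm:index} results from two estimates for the spectral invariant $c$ of the fundamental class. The first is
\[
c(H^{(k)})\leq k\big(c(H)-\eta\big)+C,\qquad \eta>0,
\]
and holds whenever $H$ has finitely many one-periodic orbits. The second is $c(H^{(k)})\geq k\,c(H)$, and holds for every $k$ for which the conclusion of the theorem fails.

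The closest earlier work is \cite{GG-rev}. There Ginzburg and G\"urel prove that $\lim c(H^{(k)})/k<c(H)$ if $M$ is rational, all periodic orbits are isolated and none of them is a symplectically degenerate maximum, and they use this to find periodic orbits; see also \cite{Ci}. The main new point here is that this inequality has a short formal proof which also covers degenerate maxima. The second estimate rests on the regularity of constant pair-of-pants curves, an observation due to Seidel \cite{Se} and \c{C}ineli, Ginzburg and G\"urel \cite{CGG}, whose proof we include. It is a counterpart of the fact that the local product at a symplectically degenerate maximum is not nilpotent \cite{GG-loc}.

\begin{rmk}
Hein also locates the action of the orbits forced by a symplectically degenerate maximum and deduces a bounded gap theorem. We do not reprove these further results.
\end{rmk}

\subsection{Prime periods}

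The same two estimates give the sharper form of the conjecture that comes out of the earlier proofs. It is not needed for Theorem \ref{thm:main}.

\begin{thm}\label{thm:primes}
Let $M$ be as in Theorem \ref{thm:main} and let $H$ have finitely many one-periodic orbits. Then $H$ has a simple contractible $p$-periodic orbit for every sufficiently large prime $p$.
\end{thm}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes conventions and lists the standard facts that we quote. The upper bound for $c(H^{(k)})$ is proved in Section \ref{sec:upper}. Section \ref{sec:lower} contains the lower bound and completes the proof of Theorem \ref{thm:index}. Theorem \ref{thm:primes} is proved in Section \ref{sec:primes}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is closed, connected and of dimension $2n>0$, and $c_1(M)|_{\pi_2(M)}=0$. In particular $M$ is weakly monotone, so Floer theory over $\Z_2$ is available by classical transversality methods \cite{HS,PSS,MS}. Our sign conventions are those of \cite{He}.

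\subsection{Hamiltonian flows}

A Hamiltonian is a smooth function $H\colon S^1\times M\to\R$, where $S^1=\R/\Z$. Its vector field is defined by $i_{X_H}\omega=-dH$, its flow is $\varphi_H^t$, and $\varphi_H=\varphi_H^1$. After reparametrizing time, we may and will assume that all Hamiltonians vanish for $t$ near $0$. Convergence of Hamiltonians means $C^\infty$-convergence.

The \emph{concatenation} $K_1\nat\cdots\nat K_m$ is the Hamiltonian equal to $mK_i(mt-i+1,\cdot)$ for $t\in[(i-1)/m,i/m]$. Its flow runs through the flows of $K_1,\dots,K_m$ in turn. The iteration $H^{(k)}$ is the concatenation of $k$ copies of $H$. An \emph{orbit} of $H$ means a contractible one-periodic orbit. Thus the orbits of $H^{(k)}$ are the $k$-periodic orbits of $H$.

A Hamiltonian is \emph{non-degenerate} if $1$ is not an eigenvalue of the linearized return map of any of its orbits. For each $k$, the Hamiltonians $K$ such that both $K$ and $K^{(k)}$ are non-degenerate are dense \cite{Ro}.

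\subsection{Capped periodic orbits and Floer homology}

A capped orbit $\bar x$ is an orbit $x$ together with a disc $w$ bounding it. Two discs with the same symplectic area are identified. The action is
\[
\A_H(\bar x)=-\int_w\omega+\int_0^1H_t(x(t))\,dt,
\]
so a capped orbit is determined by the underlying orbit and its action. The set $\Spec(H)$ of all actions is countable if $H$ is non-degenerate.

The mean index $\Delta(x)$, and the Conley--Zehnder index $\mu(x)$ of a non-degenerate orbit, do not depend on the capping. We normalize $\mu$ to be $n$ at a maximum of a $C^2$-small Morse function. By \cite{SZ}, the mean index depends continuously on the linearized flow, and
\begin{equation}\label{eq:index}
\Delta(x^k)=k\Delta(x),\qquad |\mu(x)-\Delta(x)|\leq n .
\end{equation}
Together with the Arzel\`a--Ascoli theorem, this continuity gives:
\begin{itemize}
\item[\textbf{(L)}] If $K_\nu\to H$ and $x_\nu$ is an orbit of $K_\nu$, then along a subsequence $x_\nu$ converges to an orbit $x$ of $H$ and $\Delta(x_\nu)\to\Delta(x)$.
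\end{itemize}

Let $K$ be non-degenerate. The group $\CF_j(K)$ consists of the formal $\Z_2$-sums of capped orbits of index $j$ that have only finitely many terms above any given action level. For a generic almost complex structure these groups form the Floer complex, whose homology is canonically the quantum homology of $M$ with degrees lowered by $n$ \cite{HS,PSS}.

A \emph{fundamental cycle} is a cycle in $\CF_n(K)$ representing the non-zero class $[M]$. A term of maximal action in a fundamental cycle is called a \emph{leading orbit} of $K$. If $K$ has no orbit of index $n+1$, there is exactly one fundamental cycle.

\subsection{Spectral invariants}

For non-degenerate $K$, the spectral invariant $c(K)\in\R$ is the infimum of the actions of all leading orbits. It does not depend on the almost complex structure. Consider the group $\widetilde{\Ham}(M)\times\R$, and let $[H]$ be the element given by the homotopy class of the flow of $H$ and the number $\int_0^1\!\int_MH_t\,\omega^n\,dt$. Then $[K\nat L]=[L][K]$ and $[H^{(k)}]=[H]^k$. We use the following standard properties; see \cite{Sc,Oh} and \cite[Chapter 12]{MS}, and \cite{Us} for (S2) on irrational manifolds.
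\begin{itemize}
\item[\textbf{(S1)}] The function $c$ extends to all Hamiltonians, with $|c(H)-c(K)|\leq\max|H-K|$.
\item[\textbf{(S2)}] If $K$ is non-degenerate, then $c(K)\in\Spec(K)$.
\item[\textbf{(S3)}] The number $c(H)$ depends only on $[H]$, and the resulting function on the group satisfies $c(gh)\leq c(g)+c(h)$ and $c(hgh^{-1})=c(g)$.
\end{itemize}

\subsection{The product}

Let $K_0,\dots,K_m$ be non-degenerate. Let $\Sigma$ be a Riemann surface of genus zero with cylindrical ends, $m$ of them incoming ($s\to-\infty$) and one outgoing ($s\to+\infty$). A \emph{Floer datum} consists of a one-form $\kappa$ on $\Sigma$ with values in $C^\infty(M)$ and a family $J$ of compatible almost complex structures parametrized by $\Sigma$. On the $i$th end, the outgoing one having number $0$, we require that $\kappa=K_i\,dt$ and that $J$ is the structure defining $\CF_*(K_i)$.

Consider solutions $u\colon\Sigma\to M$ of $(du-X_\kappa)^{0,1}=0$ with inputs $\bar x_1,\dots,\bar x_m$ and output $\bar x_0$, where $\bar x_0$ is capped by $u$ and the discs of the inputs. The following facts are part of the construction of the pair-of-pants product; see \cite{PSS,Oh} and \cite[Chapter 12]{MS}.
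\begin{itemize}
\item[\textbf{(P1)}] The linearized operator at $u$ is Fredholm of index
\[
\mu(x_1)+\dots+\mu(x_m)-\mu(x_0)-(m-1)n.
\]
\item[\textbf{(P2)}] The energy $E(u)=\frac12\int_\Sigma|du-X_\kappa|^2$ satisfies
\[
E(u)=\sum_{i=1}^m\A_{K_i}(\bar x_i)-\A_{K_0}(\bar x_0)+\int_\Sigma R_\kappa(u).
\]
The curvature $R_\kappa$ is a two-form with values in $C^\infty(M)$. It depends continuously on $\kappa$, and vanishes wherever $\kappa=K\,dt$ in local coordinates $(s,t)$ with $K$ independent of $s$.
\item[\textbf{(P3)}] Every Floer datum has arbitrarily small perturbations, supported in a fixed compact part of $\Sigma$, for which the count of solutions of index zero defines a chain map
\[
P\colon\CF_*(K_1)\otimes\dots\otimes\CF_*(K_m)\to\CF_*(K_0)
\]
inducing the quantum product. Since $[M]$ is the unit, $P$ sends a product of fundamental cycles to a fundamental cycle.
\end{itemize}

\section{An upper bound for the spectral invariants of iterations}\label{sec:upper}

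\subsection{The upper bound}

The following proposition replaces the analysis of symplectically degenerate maxima.

\begin{prop}\label{prop:upper}
If $H$ has finitely many orbits, there are constants $\eta>0$ and $C$ such that
\[
c(H^{(k)})\leq k\big(c(H)-\eta\big)+C\qquad\text{for all }k\geq1 .
\]
\end{prop}

The idea is to write $[H]$ as a product of two factors. One is supported near the fixed points, and $c$ is bounded on its powers. The other has a smaller spectral invariant than $H$.

Fix a function $\beta$ on $S^1$ that vanishes near $0$ and has integral one. Given $f\in C^\infty(M)$ and $\tau\in\R$, set $F^\tau_t=\tau\beta(t)f$ and $\psi^\tau=[F^\tau]$. The elements $\psi^\tau$ form a one-parameter subgroup. Both factors will be controlled by the next lemma, which is a familiar deformation argument; see \cite{Os} for displaced supports and \cite{BHS} for functions that are constant near the fixed points.

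\begin{lemma}\label{lem:shift}
Let $K$ be non-degenerate, let $f$ be equal to a constant $v$ on an open set $V$, and let $I$ be an interval containing $0$. Assume that for every $\tau\in I$ all orbits of $K\nat F^\tau$ start in $V$. Then $c(\psi^\tau[K])=c(K)+\tau v$ for all $\tau\in I$.
\end{lemma}

\begin{proof}
The flow of $f$ is the identity on $V$. An orbit of $K\nat F^\tau$ ends in $V$, so it is an orbit of $K$ followed by a constant path. Near its initial point, the time-one maps of $K\nat F^\tau$ and $K$ agree. Thus $K\nat F^\tau$ is non-degenerate and $\Spec(K\nat F^\tau)\subset\Spec(K)+\tau v$. By (S1) and (S2), the function $\tau\mapsto c(K\nat F^\tau)-\tau v$ is continuous on $I$ and takes values in the countable set $\Spec(K)$. It is therefore constant.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

Let $Z$ be the finite set of initial points of the orbits of $H$. There is a non-degenerate Hamiltonian $G$ with $\varphi_G(Z)\cap Z=\emptyset$: flow for a short time along a Hamiltonian vector field without zeros in $Z$, and perturb. Choose $f$ equal to $1$ on an open neighborhood $V$ of $Z$ and supported so close to $Z$ that
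\[
\varphi_G(\supp f)\cap\supp f=\emptyset .
\]

The flow of $f$ preserves $\supp f$, so for every $\tau\in\R$ all orbits of $G\nat F^\tau$ start in the open set $M\setminus\supp f$. Lemma \ref{lem:shift} with $v=0$ gives $c(\psi^\tau[G])=c(G)$. By (S3) we obtain the well-known bound for Hamiltonians with displaceable support \cite{Sc,Os,EP}:
\begin{equation}\label{eq:bounded}
c(\psi^\tau)\leq c(G)+c([G]^{-1})=:C\qquad\text{for all }\tau\in\R .
\end{equation}

Next, there is an $\eta>0$ such that all orbits of $K\nat F^\tau$ start in $V$ whenever $|\tau|\leq\eta$ and $K$ is sufficiently close to $H$. Otherwise (L) would produce an orbit of $H$ starting outside $V$. For non-degenerate $K$ close to $H$, Lemma \ref{lem:shift} with $v=1$ gives $c(\psi^{-\eta}[K])=c(K)-\eta$. Letting $K\to H$, we find
\begin{equation}\label{eq:drop}
c(g)=c(H)-\eta,\qquad\text{where }g=\psi^{-\eta}[H].
\end{equation}

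Finally, $[H]=\psi^\eta g$, and hence
\[
[H]^k=(\psi^{\eta}g\psi^{-\eta})\,(\psi^{2\eta}g\psi^{-2\eta})\cdots(\psi^{k\eta}g\psi^{-k\eta})\;\psi^{k\eta}.
\]
This is the identity commonly used to compare powers in a group with a conjugation-invariant norm; cf.\ \cite{EP}. By (S3), \eqref{eq:bounded} and \eqref{eq:drop},
\[
c(H^{(k)})\leq k\,c(g)+c(\psi^{k\eta})\leq k\big(c(H)-\eta\big)+C .
\]
This proves the proposition. \qed

\begin{rmk}
If $\omega$ also vanishes on $\pi_2(M)$, the proposition alone yields infinitely many periodic points, by the scheme of \cite{GG-rev}. Otherwise, after passing to an iteration, every periodic orbit is an iterate of one of finitely many one-periodic orbits. In this setting (S2) holds for all Hamiltonians \cite{Sc}, so $c(H^{(k)})/k$ takes finitely many values. If the least of them occurs at $k$, the proposition applied to $H^{(k)}$ produces a smaller one. In general the area of the capping must be controlled as well, and this is the purpose of the next section.
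\end{rmk}

\section{Proof of Theorem \ref{thm:index}}\label{sec:lower}

\subsection{The lower bound}

The following lemma reverses the triangle inequality in the absence of orbits of index $n+1$.

\begin{lemma}\label{lem:product}
Let $K_1,\dots,K_m$ and $K=K_1\nat\cdots\nat K_m$ be non-degenerate, and let $\bar y_i$ be a leading orbit of $K_i$. Assume that all $y_i$ start at the same point $z$, so that their concatenation $y$ is an orbit of $K$. If $\mu(y)\leq n$ and $K$ has no orbit of index $n+1$, then
\[
c(K)\geq c(K_1)+\dots+c(K_m).
\]
\end{lemma}

We first deduce the theorem and then prove the lemma in Section \ref{sec:pants}.

\begin{proof}[Proof of Theorem \ref{thm:index}]
Fix $k$ and suppose that no orbit of $H^{(k)}$ has mean index in $[1,2n+1]$. Choose $K_\nu\to H$ with $K_\nu$ and $K_\nu^{(k)}$ non-degenerate. By \eqref{eq:index}, an orbit of index $n+1$ has mean index in $[1,2n+1]$. So by (L), $K_\nu^{(k)}$ has no orbit of index $n+1$ when $\nu$ is large.

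Let $\bar y_\nu$ be a leading orbit of $K_\nu$. It has index $n$, and hence $\Delta(y_\nu)\in[0,2n]$. Since $H$ has no orbit with mean index in $(0,2n]$, property (L) shows that $\Delta(y_\nu)\to0$. For large $\nu$ we therefore have
\[
\mu(y_\nu^k)\leq k\Delta(y_\nu)+n<n+1 .
\]
Lemma \ref{lem:product}, applied to $k$ copies of $K_\nu$, gives $c(K_\nu^{(k)})\geq k\,c(K_\nu)$. In the limit, $c(H^{(k)})\geq k\,c(H)$. By Proposition \ref{prop:upper}, this is possible only if $k\leq C/\eta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:product}}\label{sec:pants}

Let $\sigma_i$ be a fundamental cycle of $K_i$ in which $\bar y_i$ has maximal action, and write $\alpha_i=\A_{K_i}(\bar y_i)\geq c(K_i)$. The discs of the $\bar y_i$ combine to a capping $\bar y$ of $y$ with $\A_K(\bar y)=\sum\alpha_i$. We will show that $\bar y$ occurs in $P(\sigma_1,\dots,\sigma_m)$ for a suitable Floer datum. By (P3) this chain is a fundamental cycle of $K$. It is the only one, because $K$ has no orbit of index $n+1$. Hence $c(K)\geq\sum\alpha_i$, as required.

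\subsubsection{The solution of zero energy}

We use the model of $\Sigma$ from \cite{AS}. Take $m$ strips $S_i=\R\times[0,1]$ with coordinates $(s,t)$, indexed modulo $m$. Glue the upper edge of $S_i$ to the lower edge of $S_i$ for $s\leq0$, and to the lower edge of $S_{i+1}$ for $s\geq0$. The result is an $m$-fold cover of the cylinder with a single branch point. It has genus zero, $m$ incoming ends and one outgoing end.

Set $\kappa=K_i\,dt$ on $S_i$. This form vanishes near the edges, so it is smooth on $\Sigma$, and $R_\kappa=0$. On the outgoing end it equals $K\,dt$ after rescaling the coordinates by $1/m$. Complete $\kappa$ to a Floer datum $(\kappa,J)$ in any way.

A solution of zero energy satisfies $du=X_\kappa$. On each strip it is therefore independent of $s$ and follows the flow of $K_i$. Consequently there is exactly one such solution with output $y$, namely
\[
u_0(s,t)=y_i(t)\quad\text{on }S_i .
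\]
This map is well defined and smooth, since it equals $z$ near all edges.

\subsubsection{Regularity}

Following \cite{Se,CGG}, we show that the linearized operator $D$ at $u_0$ is injective. Let $D\xi=0$. Since the asymptotic orbits are non-degenerate, $\xi$ and its derivatives decay exponentially on the ends. On $S_i$ write $\xi(s,t)=d\varphi_{K_i}^t\,\zeta(s,t)$ with $\zeta(s,t)\in T_zM$. As $du_0=X_\kappa$, the equation $D\xi=0$ becomes
\[
\partial_s\zeta+J'\partial_t\zeta=0,
\]
where $J'(s,t)$ is the pull-back of $J$ by $d\varphi_{K_i}^t$ and is compatible with $\omega_z$.

Near each edge, $d\varphi_{K_i}^t$ is a constant symplectic map, so $\omega(\zeta,d\zeta)=\omega(\xi,d\xi)$ there. Hence the forms $\omega(\zeta,d\zeta)$ on the strips fit together to a smooth, exponentially decaying one-form $\lambda$ on $\Sigma$. Stokes' theorem gives
\[
0=\int_\Sigma d\lambda=2\sum_i\int_{S_i}\omega(\partial_s\zeta,J'\partial_s\zeta)\,ds\,dt .
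\]
Thus $\partial_s\zeta=0$, and the decay forces $\xi=0$.

By (P1), the index of $D$ is $mn-\mu(y)-(m-1)n=n-\mu(y)\geq0$. An injective Fredholm operator of non-negative index is invertible. So $\mu(y)=n$ and $u_0$ is a regular solution of index zero.

\subsubsection{The count}

Choose Floer data $(\kappa_\nu,J_\nu)\to(\kappa,J)$ as in (P3). Let $u_\nu$ be a solution for the $\nu$th datum whose output is $\bar y$ and whose inputs $\bar x_i$ are terms of the cycles $\sigma_i$. By (P2),
\[
0\leq E(u_\nu)\leq\sum_{i=1}^m\big(\A_{K_i}(\bar x_i)-\alpha_i\big)+\epsilon_\nu ,
\]
where $\epsilon_\nu\to0$ depends only on $\kappa_\nu$. Every summand is non-positive. The non-zero ones are bounded away from zero, because $\sigma_i$ has finitely many terms above any action level. For large $\nu$ we conclude that $\A_{K_i}(\bar x_i)=\alpha_i$ for all $i$, which leaves finitely many choices of inputs, and that $E(u_\nu)\leq\epsilon_\nu$.

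A sphere bubble or a non-trivial Floer cylinder carries a definite amount of energy. By Gromov--Floer compactness, any sequence of such solutions $u_\nu$ thus has a subsequence that converges, without bubbling or breaking, to a solution of zero energy with output $y$. This limit is $u_0$. So for large $\nu$ every such solution is close to $u_0$ and has inputs $x_i=y_i$. Since the actions agree, $\bar x_i=\bar y_i$.

As $D$ is invertible, the implicit function theorem gives exactly one solution close to $u_0$ for large $\nu$. It has inputs $\bar y_i$ and output $\bar y$. The coefficient of $\bar y$ in $P(\sigma_1,\dots,\sigma_m)$ is therefore $1$. This proves the lemma, and with it Theorems \ref{thm:index} and \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:primes}}\label{sec:primes}

Call a prime $p$ \emph{exceptional} if it satisfies $(*)$ and $H$ has no simple $p$-periodic orbit. For such $p$, the orbits of $H^{(p)}$ are iterates of orbits of $H$, and none has mean index in $(0,2n+1]$. Suppose that there are infinitely many exceptional primes.

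For each exceptional $p$, choose non-degenerate Hamiltonians $K^p_\nu\to H^{(p)}$ such that distinct capped orbits of $K^p_\nu$ have distinct actions. This is possible because $\omega(\pi_2(M))$ is countable and the action of an orbit can be shifted by adding a function of $t$ near its graph in $S^1\times M$. For large $\nu$ there is no orbit of index $n+1$. The leading orbit of $K^p_\nu$ is then the unique capped orbit with action $c(K^p_\nu)$.

By \eqref{eq:index} and (L), after passing to a subsequence these leading orbits converge to the $p$th iterate of an orbit $x_p$ of $H$ with $\Delta(x_p)=0$. Composing $K^p_\nu$ with Hamiltonian diffeomorphisms that tend to the identity, we arrange that its leading orbit starts exactly at $x_p(0)$. Since $H$ has finitely many orbits, we can fix exceptional primes $p\neq q$ with $x_p=x_q=:x$.

Let $r>pq$ be exceptional and write $r=ap+bq$ with integers $a,b\geq1$. Let $K_\nu$ be the concatenation of $a$ copies of $K^p_\nu$ and $b$ copies of $K^q_\nu$. Up to a reparametrization of time, $K_\nu$ converges to $H^{(r)}$, and the concatenation $y_\nu$ of the leading orbits converges to $x^r$.

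We may assume that $K_\nu$ is non-degenerate. To see this, add to its last factor $L$ an arbitrarily small function $h$ that vanishes to first order along the graphs of the orbits of $L$. A generic choice of the Hessian of $h$ along these graphs makes the finitely many orbits of $K_\nu$ that run through them non-degenerate. A further generic perturbation away from the graphs takes care of the other orbits. For small $h$, the Hamiltonians $L+\tau h$, $\tau\in[0,1]$, are non-degenerate and have the same orbits, indices and actions. So $c(L+h)=c(L)$ by (S1) and (S2), and the leading orbit is unchanged.

By \eqref{eq:index} and (L), for large $\nu$ we have $\mu(y_\nu)\leq n$, and $K_\nu$ has no orbit of index $n+1$. Lemma \ref{lem:product} gives, in the limit,
\[
c(H^{(r)})\geq a\,c(H^{(p)})+b\,c(H^{(q)}).
\]
On the other hand, (S3) and Proposition \ref{prop:upper}, applied to $H^{(p)}$ and $H^{(q)}$, give
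\[
c(H^{(r)})\leq c(H^{(ap)})+c(H^{(bq)})\leq a\,c(H^{(p)})+b\,c(H^{(q)})-(a+b)\eta+2C,
\]
with $\eta>0$ and $C$ independent of $r$. Hence $a+b\leq2C/\eta$, and $r$ is bounded. This contradicts the assumption that there are infinitely many exceptional primes. \qed

\end{document}
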